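\documentclass{amsart}

\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\def\gK{\lie{g},K}
\def\brgK{(\gK)}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\tr{\operatorname{tr}}
\def\Wh{\operatorname{Wh}}
\def\CL{\mathcal{C}_{\Lambda}}
\def\stWh{I_{\eta,\Lambda,\sigma}}
\def\WhL{I_{\eta,\Lambda}^{\circ}}
\def\opi{\overline{\pi}}

\title[Standard Whittaker $\brgK$-modules]
{On the composition series of the standard Whittaker $\brgK$-modules:
a proof without explicit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
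Taniguchi determined the composition series of the standard Whittaker
$\brgK$-modules of $U(n,1)$ with regular integral infinitesimal
character. We give a short proof of his theorem, in which neither a
shift operator nor the radial part of a central element is computed.
The point is that a monotone product of shift operators between two
$K$-types spans all the products between them. We also give a short
proof of his decomposition theorem for regular generic infinitesimal
characters.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

To understand an induced representation, one wants to know its
irreducible constituents and the way they are attached to one another.
Taniguchi \cite{T1} raised this question for spaces of Whittaker
functions and answered it in two cases. The purpose of this paper is to
simplify the proofs.

Let $G=KAN$ be an Iwasawa decomposition of a real reductive linear Lie
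group (\cite{V}), and $M$ the centralizer of $A$ in $K$. Fix a unitary
character $\eta$ of $N$ which is non-trivial on each simple root space,
and write $M^{\eta}$ for its stabilizer in $M$. Fix also a character
$\chi_{\Lambda}$ of the center $Z(\lie{g})$ of $U(\lie{g})$ and an
irreducible representation $(\sigma,V_{\sigma})$ of $M^{\eta}$. The group
$G$ acts on functions by left translation. The \emph{standard Whittaker
$\brgK$-module} $\stWh$ consists of the $K$-finite smooth functions
$f:G\to V_{\sigma}$ of moderate growth (\cite{W1}) such that
\begin{align*}
f(gmn)&=\eta(n)^{-1}\sigma(m)^{-1}f(g)
&&(g\in G,\ m\in M^{\eta},\ n\in N),\\
zf&=\chi_{\Lambda}(z)f &&(z\in Z(\lie{g})).
\end{align*}
The module $\WhL$ is defined in the same way with scalar valued
functions, omitting the conditions on $M^{\eta}$ and on the growth.

Let $X(\delta,\nu)$ be the Harish-Chandra module of the principal series
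induced from the representation $\delta\otimes e^{\nu+\rho}$ of $MAN$,
where $\delta\in\widehat{M}$ and $\nu\in\lie{a}^{\ast}$. We call
$\Lambda$ \emph{generic} if it is regular and all $X(\delta,\nu)$ with
infinitesimal character $\Lambda$ are irreducible. Regularity is not
written in the definition in \cite{T1}, but it is used in the proof
there, and it cannot be dropped (see \S\ref{section:ending remark}).

\begin{theorem}[{\cite[Theorem~1.1]{T1}}]\label{theorem:generic}
For generic $\Lambda$, the module $\WhL$ is completely reducible, and
\[
\stWh\simeq\bigoplus m_{\delta}(\sigma)\,X(\delta,\nu),
\qquad
m_{\delta}(\sigma):=\dim\Hom_{M^{\eta}}(\delta,\sigma).
\]
The sum is over the equivalence classes of principal series with
infinitesimal character $\Lambda$.
\end{theorem}

The main theorem concerns $G=U(n,1)$, $n\geq2$, and a regular integral
$\Lambda$:
\[
\Lambda=(\Lambda_{1},\dots,\Lambda_{n+1}),\qquad
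\Lambda_{p}\in\Z+n/2,\qquad \Lambda_{1}>\dots>\Lambda_{n+1}.
\]
In the notation of \cite{C}, \cite{T1}, the irreducible modules with this
infinitesimal character are the $\opi_{i,j}$ with $i\geq0$, $j\geq1$,
$i+j\leq n+1$; they are described in \S\ref{subsection:classification}.
Let $(\gamma_{1},\dots,\gamma_{n-2};\gamma_{n-1})$ be the highest weight
of the representation $\sigma$ of $M^{\eta}\simeq U(n-2)\times U(1)$.

\begin{theorem}[{\cite[Theorem~1.2]{T1}}]\label{theorem:main}
Let $1\leq i\leq n-1$ and $2\leq j\leq n+1-i$. Assume that
$\sum_{p=1}^{n-1}\gamma_{p}=\sum_{p=1}^{n+1}\Lambda_{p}$ and
\begin{equation}\label{eq:sigma}
\Lambda_{q}-n/2+p\geq\gamma_{p}\geq\Lambda_{q+1}-n/2+p+1
\qquad(1\leq p\leq n-2),
\end{equation}
where $q$ is $p$, $p+1$ or $p+2$ according as $p<i$, $i\leq p\leq n-j$ or
$p>n-j$. Then $\stWh$ has the composition series
\[
\begin{xy}
(0,12)*{\opi_{i-1,j+1}}="A",
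(18,12)*{\opi_{i-1,j-1}}="B",
(36,12)*{\opi_{i+1,j+1}}="C",
(54,12)*{\opi_{i+1,j-1}}="D",
(0,0)*{\opi_{i-1,j}}="E",
(18,0)*{\opi_{i,j+1}}="F",
(36,0)*{\opi_{i,j-1}}="G",
(54,0)*{\opi_{i+1,j}}="H",
(27,-12)*{\opi_{i,j}}="I",
\ar "A";"E" \ar "A";"F" \ar "B";"E" \ar "B";"G"
\ar "C";"F" \ar "C";"H" \ar "D";"G" \ar "D";"H"
\ar "E";"I" \ar "F";"I" \ar "G";"I" \ar "H";"I"
\end{xy}
\]
in the sense of Definition~\ref{definition:diagram}. A vertex
$\opi_{k,l}$ with $k+l>n+1$ is to be deleted together with its arrows.
\end{theorem}

The proof in \cite{T1} writes the $K$-type shift operators as
differential operators in a Gelfand--Tsetlin basis, computes the radial
part of the Capelli determinant by exterior calculus, and compares the
results. Explicit shift operators are also the tool for $Spin(r,1)$ in
\cite{T2} and for $SU(2,1)$ in \cite{BM}. The recent paper \cite{T3}
records that the exactness of the Whittaker functor makes these modules
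injective, an observation attributed there to Oda and Abe. Its structure
theorems concern split groups, and for $U(n,1)$ it refers to \cite{T1}.

We replace the computations by two qualitative relations among shift
operators (Lemma~\ref{lemma:relations}). They imply that every monotone
sequence of shifts ending in the socle is injective, and this gives both
the multiplicities and the arrows. Apart from textbook material, we quote
only the general theorems of Casselman and Wallach on Whittaker vectors
(Theorem~\ref{theorem:Whittaker}) and the list of irreducible modules
with their $K$-types (Theorem~\ref{theorem:K-spectra}). Both are inputs
of \cite{T1} as well. We do not need Gelfand--Kirillov dimensions or the
submodule structure of the principal series.

Several ideas are borrowed. Section~\ref{section:factors} follows the
plan of \cite[\S4]{T1}: count Whittaker vectors, restrict $K$-types to
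$M^{\eta}$, and deform $\nu$. We use injectivity, as in \cite{T3}, to make
the deformation algebraic. Lemma~\ref{lemma:relations} is a weak form of
the relations of the Mickelsson--Zhelobenko algebra of
$(\lie{gl}_{n+1},\lie{gl}_{n})$ (see \cite{Mo}), and an explicit form of
its first part is in \cite[\S5]{T1}. Our proof of its second part adapts
a familiar argument for Young's seminormal form (see \cite{OV}). The
category of Harish-Chandra modules of $SU(n,1)$ was studied by Khoroshkin
\cite{Kh}. No result of these papers is assumed below.

In \S\ref{section:generic} we recall the facts on Whittaker vectors and
prove Theorem~\ref{theorem:generic}, which is not used later.
\S\ref{section:U(n,1)} describes the $K$-types for $U(n,1)$. The socle and
the composition factors of $\stWh$ are found in \S\ref{section:factors},
and the proof of Theorem~\ref{theorem:main} is completed in
\S\ref{section:determination}. \S\ref{section:ending remark} comments on
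the regularity assumption.

We end with some notation. Gothic letters denote complexified Lie
algebras, and $\lie{g}=\lie{k}\oplus\lie{s}$ is the Cartan decomposition.
Let $\CL$ be the category of $\brgK$-modules of finite length on which
$Z(\lie{g})$ acts by $\chi_{\Lambda}$. The multiplicity of an irreducible
module $L$ in $V$ is written $[V:L]$. By theorems of Harish-Chandra
(\cite[\S\S3.4, 4.2]{W3}), the $K$-isotypic components of a finitely
generated $\brgK$-module are finitely generated over $Z(\lie{g})$, and
such a module has finite length if it has an infinitesimal character.
In particular, $\WhL$ and $\stWh$ are unions of submodules belonging to
$\CL$.

\section{The generic case}\label{section:generic}

\subsection{Whittaker vectors}

For a Harish-Chandra module $V$ with Casselman--Wallach globalization
$V_{\infty}$, let $\Wh_{\sigma}(V)$ be the space of continuous
$M^{\eta}N$-maps $T:V_{\infty}\to\sigma\otimes\eta$.

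\begin{theorem}[Casselman, Wallach]\label{theorem:Whittaker}
\leavevmode
\begin{enumerate}
\item For $V\in\CL$, the matrix coefficients $g\mapsto T(g^{-1}v)$ give
an isomorphism $\Wh_{\sigma}(V)\simeq\Hom_{\gK}(V,\stWh)$
{\rm(\cite{W1}, \cite[Chapter~11]{W3})}.
\item The functor $\Wh_{\sigma}$ is exact {\rm(\cite[\S8]{CHM})}.
\item $\dim\Wh_{\sigma}(X(\delta,\nu))=m_{\delta}(\sigma)$ for all
$\delta$ and $\nu$ {\rm(\cite{W2})}.
\end{enumerate}
\end{theorem}

The references treat scalar valued $(N,\eta)$-equivariant functionals,
and the above form follows by taking isotypic components under the
compact group $M^{\eta}$. In the case of (3), the functionals are
identified with $\delta^{\ast}$ by the holomorphically continued Jacquet
integral. This identification respects $M^{\eta}$, because the longest
element $w_{0}$ of the little Weyl group has a representative commuting
with $M^{\eta}$.

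\subsection{Complete reducibility}

We use the classical method of leading exponents. Let
$H\in\lie{a}\cap[\lie{g},\lie{g}]$ be the element on which every simple
restricted root has the value $1$, so that $w_{0}H=-H$. For a
Harish-Chandra module $V\neq0$, the following results of Casselman are
standard (\cite[\S3.8, Chapter~4]{W3}). The space $V/\lie{n}V$ is non-zero
and finite dimensional, and
\begin{equation}\label{eq:Frobenius}
\Hom_{\gK}(V,X(\delta,\nu))
=\Hom_{\lie{a},M}(V/\lie{n}V,\delta\otimes e^{\nu+\rho}).
\end{equation}
For $c\in\C$, the generalized $c$-eigenspace $(V/\lie{n}^{k}V)_{c}$ of $H$
is independent of $k$ for large $k$, and this stable space is an exact
functor of $V$.

Let $d(V)$ be the least real part of an eigenvalue of $H$ on
$V/\lie{n}V$. The eigenvalues on $\lie{n}^{k}V/\lie{n}^{k+1}V$ have real
part at least $d(V)+k$. So the stable space is just $(V/\lie{n}V)_{c}$
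when $\operatorname{Re}c\leq d(V)$.

\begin{proposition}\label{proposition:semisimple}
If $\Lambda$ is generic, every object of $\CL$ is a direct sum of
irreducible principal series.
\end{proposition}

\begin{proof}
First, $\lie{a}$ acts semisimply on $V/\lie{n}V$ for $V\in\CL$. Indeed,
$Z(\lie{g})$ acts there through the Harish-Chandra map
$Z(\lie{g})\to Z(\lie{m}+\lie{a})$. This map is identified with the
inclusion $S(\lie{h})^{W}\subset S(\lie{h})^{W_{\lie{m}}}$ of Weyl group
invariants, $\lie{h}$ being a Cartan subalgebra of $\lie{m}+\lie{a}$. The
ideal of $S(\lie{h})$ generated by $\ker\chi_{\Lambda}$ has codimension
$|W|$ and, $\Lambda$ being regular, $|W|$ distinct zeros. So it is
radical. By averaging over $W_{\lie{m}}$, the ideal generated in
$S(\lie{h})^{W_{\lie{m}}}$ is radical too. Hence $Z(\lie{m}+\lie{a})$,
which contains $\lie{a}$, acts through a product of copies of $\C$.

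By \eqref{eq:Frobenius} and genericity, an irreducible $X\in\CL$ is a
principal series, and $d(X)$ is the minimum of
$\operatorname{Re}(\nu+\rho)(H)$ over all $(\delta,\nu)$ with
$X\simeq X(\delta,\nu)$. Principal series with conjugate parameters have
the same character, so the contragredient of such an $X(\delta,\nu)$ is
$X(\delta^{\ast},-\nu)\simeq X(w_{0}\delta^{\ast},-w_{0}\nu)$. Since
$w_{0}H=-H$, passing to the contragredient preserves $d(X)$.

It suffices to split every exact sequence $0\to X\to V\to X'\to0$ in
$\CL$ with $X$, $X'$ irreducible. As $-\Lambda$ is also generic, we may
dualize and assume $d(X)\leq d(X')$. Then $d(X)\leq d(V)$, by the right
exactness of $V\mapsto V/\lie{n}V$. Take an eigenvalue $c$ of $H$ on
$X/\lie{n}X$ with real part $d(X)$. By the exactness recalled above,
$(X/\lie{n}X)_{c}$ injects into $V/\lie{n}V$. The latter is a semisimple
$(\lie{a},M)$-module, so a surjection of $(X/\lie{n}X)_{c}$ onto some
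$\delta\otimes e^{\nu+\rho}$ extends to it. By \eqref{eq:Frobenius} we
obtain a map $V\to X(\delta,\nu)$ which is non-zero on $X$. Its target is
irreducible, so it restricts to an isomorphism on $X$, and the sequence
splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:generic}]
Being unions of objects of $\CL$, both $\WhL$ and $\stWh$ are direct sums
of irreducible principal series. The multiplicities in $\stWh$ are given
by Theorem~\ref{theorem:Whittaker}(1) and (3).
\end{proof}

\section{The group $U(n,1)$ and the $K$-types of its irreducible modules}
\label{section:U(n,1)}

In \S\S\ref{section:U(n,1)}--\ref{section:determination}, $G=U(n,1)$ and
$\Lambda$ is regular integral.

\subsection{Structure of $U(n,1)$}\label{subsection:structure}

Let $E_{pq}$ be the matrix units of $\lie{g}=\lie{gl}_{n+1}$, and take
$\lie{a}=\C h$, $h=E_{n,n+1}+E_{n+1,n}$. The Lie algebra $\lie{n}$ is
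generated by
\[
Y_{p}^{+}=E_{p,n}-E_{p,n+1},\qquad Y_{p}^{-}=E_{n,p}+E_{n+1,p}
\qquad(1\leq p\leq n-1).
\]
After conjugation by $M$, we may assume that $\eta(Y_{p}^{\pm})=0$ for
$p\leq n-2$ and $\eta(Y_{n-1}^{\pm})\neq0$. Then $K\supset M\supset
M^{\eta}$ are the direct products of $U(n)\supset U(n-1)\supset U(n-2)$
with the center of $G$. In $\sigma$ and in all the $\brgK$-modules below,
the center acts by $z\mapsto z^{\Lambda_{1}+\dots+\Lambda_{n+1}}$. We
therefore suppress it, and label the $K$-types $\tau_{\lambda}$ by the
dominant weights $\lambda\in\Z^{n}$ of $U(n)$.

For a dominant weight $\lambda$ of $U(m)$, put
$\tilde{\lambda}_{p}=\lambda_{p}+(m+1)/2-p$. The restriction from $U(m)$
to $U(m-1)$ is multiplicity free, and $\mu$ occurs in $\lambda$ exactly
when the shifted weights interlace:
\[
\tilde{\lambda}_{1}>\tilde{\mu}_{1}>\tilde{\lambda}_{2}>\dots
>\tilde{\mu}_{m-1}>\tilde{\lambda}_{m}.
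\]

\subsection{Irreducible Harish-Chandra modules}
\label{subsection:classification}

The entries of $\Lambda$ cut the real line into $n+2$ intervals
\[
J_{p}=(\Lambda_{p+1},\Lambda_{p})\qquad
(0\leq p\leq n+1;\ \Lambda_{0}=\infty,\ \Lambda_{n+2}=-\infty).
\]
Each of them meets the set $\Z+(n+1)/2$, in which the shifted entries of
the $K$-types lie. It is convenient to write
\[
L(a,b):=\opi_{a,\,n+2-b}\qquad(0\leq a<b\leq n+1).
\]

\begin{theorem}[\cite{Kr}; see also \cite{C}]\label{theorem:K-spectra}
The $L(a,b)$ are all the irreducible objects of $\CL$. The $K$-type
$\tau_{\lambda}$ occurs in $L(a,b)$ if and only if each of the $n$
intervals other than $J_{a}$ and $J_{b}$ contains exactly one entry of
$\tilde{\lambda}$. In that case it occurs once.
\end{theorem}

In particular, distinct $L(a,b)$ have no $K$-type in common. In
coordinates, the condition is
\begin{equation}\label{eq:K-types}
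\tilde{\lambda}_{p}\in J_{p-1+e_{a,b}(p)}\quad(1\leq p\leq n),
\qquad
e_{a,b}(p):=\begin{cases}0&p\leq a,\\ 1&a<p<b,\\ 2&b\leq p.\end{cases}
\end{equation}

For $1\leq r<s\leq n+1$, let $\delta_{r,s}\in\widehat{M}$ be the
representation whose shifted highest weight is $\Lambda$ with
$\Lambda_{r}$ and $\Lambda_{s}$ deleted. The principal series
$X_{r,s}:=X(\delta_{r,s},\nu)$ with $\nu(h)=\Lambda_{r}-\Lambda_{s}$
belongs to $\CL$.

\begin{lemma}\label{lemma:PS}
The composition factors of $X_{r,s}$ are the $L(a,b)$ with
$a\in\{r-1,r\}$, $b\in\{s-1,s\}$ and $a<b$, each with multiplicity one.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, $X_{r,s}$ is $K$-multiplicity free, and it
contains $\tau_{\lambda}$ if and only if $\tilde{\lambda}$ has one entry in
each of the $n$ intervals obtained by merging $J_{r-1}$ with $J_{r}$ and
$J_{s-1}$ with $J_{s}$. Compare this with
Theorem~\ref{theorem:K-spectra}.
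\end{proof}

We shall see that $\stWh$ is $K$-multiplicity free. For such modules the
diagrams of \cite{T1} have the following meaning.

\begin{definition}\label{definition:diagram}
Let $V$ be a $K$-multiplicity free $\brgK$-module of finite length.
Identify each composition factor with the sum of its $K$-types in $V$.
For distinct factors $V_{1}$ and $V_{2}$, we draw $V_{1}\to V_{2}$ when the
linear span of $\lie{g}V_{1}$ has non-zero intersection with $V_{2}$.
\end{definition}

The submodules of $V$ are then the sums over those sets of factors which
are closed under following arrows. As a composition series adds one
factor at a time, the arrows $V_{1}\to V_{2}$ and $V_{2}\to V_{1}$ never
occur together.

\section{Composition factors of $\stWh$}\label{section:factors}

Let $\sigma$, $i$, $j$ be as in Theorem~\ref{theorem:main}. From now on we
fix
\[
I=\stWh,\qquad (a,b)=(i,n+2-j),\qquad L=L(a,b)=\opi_{i,j},
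\]
so that $1\leq a<b\leq n$. Condition \eqref{eq:sigma} says that
$\tilde{\gamma}_{1},\dots,\tilde{\gamma}_{n-2}$ lie one in each of the
intervals $J_{1},\dots,J_{n}$ other than $J_{a}$ and $J_{b}$. Adding an entry
in $J_{0}$ and an entry in $J_{n+1}$, we obtain a $K$-type
$\tau_{\kappa}$ of $L$ such that
\begin{equation}\label{eq:kappa}
(\tilde{\kappa}_{2},\dots,\tilde{\kappa}_{n-1})
=(\tilde{\gamma}_{1},\dots,\tilde{\gamma}_{n-2}),\qquad
\tilde{\kappa}_{1}>\Lambda_{1},\qquad\tilde{\kappa}_{n}<\Lambda_{n+1}.
\end{equation}
We fix this $\kappa$ too.

\subsection{The socle}

\begin{proposition}\label{proposition:Hom}
For every $V\in\CL$,
\[
\dim\Hom_{\gK}(V,I)=[V:L].
\]
Consequently $I$ has exactly one irreducible submodule. It is isomorphic
to $L$ and lies in every non-zero submodule of $I$.
\end{proposition}

\begin{proof}
By Theorem~\ref{theorem:Whittaker}, both sides are additive in exact
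sequences. The Grothendieck group of $\CL$ is spanned by the $X_{r,s}$ and
the $L(a',b')$ with $a'=0$ or $b'=n+1$. Indeed, any other $L(a',b')$ occurs
once in $X_{a',b'+1}$, whose remaining factors $L(a'',b'')$ satisfy
$b''-a''>b'-a'$. So it is enough to treat these two kinds of modules.

For $V=X_{r,s}$, the left side is the multiplicity of $\sigma$ in
$\delta_{r,s}$. The right side is the multiplicity of $\tau_{\kappa}$ in
$X_{r,s}$, that is, of $\delta_{r,s}$ in $\tau_{\kappa}$. By
\eqref{eq:kappa}, the two interlacing conditions are the same.

For $V=L(0,b')$ the right side is zero. The $K$-types of $V$ satisfy
$\tilde{\lambda}_{1}<\Lambda_{1}$, so the eigenvalues of
$E_{11}+\dots+E_{nn}$ on $V$ are bounded above. Since $E_{n-1,n+1}$ raises
them by one, it is locally nilpotent on $V$. The element
$E_{n-1,n}\in\lie{k}$ is also locally nilpotent and commutes with
$E_{n-1,n+1}$. Hence their difference $Y=Y_{n-1}^{+}$ is locally
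nilpotent. For $T\in\Wh_{\sigma}(V)$, $v\in V$ and large $k$ we get
$\eta(Y)^{k}T(v)=T(Y^{k}v)=0$, so $T=0$. For $V=L(a',n+1)$ the eigenvalues
are bounded below, and the same argument applies with $Y_{n-1}^{-}$.

The last assertions follow by taking $V$ irreducible, since $I$ is a union
of modules of finite length.
\end{proof}

We identify $L$ with this submodule of $I$.

\subsection{The other factors}

\begin{proposition}\label{proposition:factors}
$L(a',b')$ is a subquotient of $I$ if and only if $|a'-a|\leq1$ and
$|b'-b|\leq1$.
\end{proposition}

\begin{proof}
Suppose that $L(a',b')$ is a subquotient, and let $\tau_{\mu}$ be any of
its $K$-types. As $G=KAN$, evaluation at a suitable point of $A$ is a
non-zero $M^{\eta}$-map from a copy of $\tau_{\mu}$ in $I$ to $\sigma$. By
interlacing twice and \eqref{eq:kappa},
\[
\tilde{\mu}_{p-1}>\tilde{\kappa}_{p}>\tilde{\mu}_{p+1}
\qquad(2\leq p\leq n-1).
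\]
Each entry of $\tilde{\mu}$ may be chosen freely in its interval, so
neither $\tilde{\mu}_{p-1}$ nor $\tilde{\mu}_{p+1}$ can belong to the interval
containing $\tilde{\kappa}_{p}$. By \eqref{eq:K-types} we obtain
\[
e_{a',b'}(p-1)\leq e_{a,b}(p)\leq e_{a',b'}(p+1)\qquad(2\leq p\leq n-1).
\]
If $a'\leq a-2$, $a'\geq a+2$, $b'\leq b-2$ or $b'\geq b+2$, this fails at
$p=a$, $a+1$, $b-1$ or $b$ respectively, and in each case that $p$ lies
between $2$ and $n-1$. So the condition is necessary.

Conversely, assume the condition. By Lemma~\ref{lemma:PS}, both $L$ and
$L(a',b')$ occur in $X_{r,s}$ for $r=\max(a,a')$ and $s=\min(b,b')+1$. Take
a $K$-type $\tau_{\mu}$ of $L(a',b')$ and put
\[
Q=U(\lie{g})\otimes_{U(\lie{k})}\tau_{\mu},\qquad
F=\Hom_{K}(\tau_{\kappa},Q),\qquad
Q_{\chi}=Q/(\ker\chi)Q,
\]
where $\chi$ is any character of $Z(\lie{g})$. The $Z(\lie{g})$-module $F$
is finitely generated. By Nakayama's lemma, $\tau_{\kappa}$ occurs in
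$Q_{\chi}$ if and only if $\chi$ vanishes on the annihilator of $F$.

Let $\chi_{\nu}$ be the infinitesimal character of $X(\delta_{r,s},\nu)$.
This module contains $\tau_{\mu}$ and $\tau_{\kappa}$. For purely imaginary
$\nu\neq0$ it is irreducible by Bruhat's theorem \cite{B}, and so it is a
quotient of $Q_{\chi_{\nu}}$. Thus $\chi_{\nu}$ vanishes on the annihilator
of $F$ for these $\nu$. It then does so for all $\nu$, because
$\chi_{\nu}(z)$ is a polynomial in $\nu$. In particular $\tau_{\kappa}$
occurs in $Q_{\chi_{\Lambda}}\in\CL$, and
Proposition~\ref{proposition:Hom} gives
\[
\dim\Hom_{K}(\tau_{\mu},I)=\dim\Hom_{\gK}(Q_{\chi_{\Lambda}},I)
=[Q_{\chi_{\Lambda}}:L]>0.
\]
Therefore $L(a',b')$ is a subquotient of $I$.
\end{proof}

\section{Determination of the composition series}
\label{section:determination}

It remains to find the multiplicities and the arrows.

\subsection{Shift operators}

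As a $U(n)$-module, $\lie{s}=\lie{s}^{+}\oplus\lie{s}^{-}$, where
$\lie{s}^{+}\simeq\C^{n}$ and $\lie{s}^{-}$ is its dual. We call its weights
$\pm\epsilon_{1},\dots,\pm\epsilon_{n}$ \emph{steps}. By Pieri's rule,
$\lie{s}\otimes\tau_{\lambda}$ is the direct sum of the
$\tau_{\lambda+\alpha}$, where $\alpha$ runs over the steps for which
$\lambda+\alpha$ is dominant. Fix an embedding of each summand. Put
$I[\lambda]=\Hom_{K}(\tau_{\lambda},I)$. The \emph{shift operator}
\[
P_{\alpha}:I[\lambda]\longrightarrow I[\lambda+\alpha]
\]
sends $\phi$ to the restriction to $\tau_{\lambda+\alpha}$ of the map
$X\otimes v\mapsto X\phi(v)$. Thus the span of
$\lie{s}\,\phi(\tau_{\lambda})$ is the sum of the images of the
$P_{\alpha}\phi$.

The next lemma is well known (\cite{J}, \cite{Kn}). We recall the short
proof.

\begin{lemma}\label{lemma:centralizer}
The algebra $U(\lie{g})^{K}$ is generated by $Z(\lie{g})$ and $Z(\lie{k})$.
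\end{lemma}

\begin{proof}
Identify $\operatorname{gr}U(\lie{g})^{K}$ with the algebra of
$GL_{n}$-invariant polynomials in
$X=\left(\begin{smallmatrix}B&v\\ w&x\end{smallmatrix}\right)
\in\lie{gl}_{n+1}$, where $B\in\lie{gl}_{n}$. By the first fundamental
theorem of invariant theory, it is generated by $x$, the $\tr B^{m}$ and
the $wB^{m}v$ $(m\geq0)$. Now
\[
\tr X^{m+2}-\tr B^{m+2}-(m+2)\,wB^{m}v
\]
is a polynomial in $x$ and the $wB^{l}v$ with $l<m$. So $x$, the
$\tr B^{m}$ and the $\tr X^{m}$ also generate. These are symbols of
elements of $Z(\lie{k})$ or $Z(\lie{g})$, and the lemma follows by
induction on the degree.
\end{proof}

\begin{lemma}\label{lemma:relations}
Let $\alpha$, $\beta$ be steps, and let $\lambda$, $\lambda+\alpha$ be
dominant.
\begin{enumerate}
\item $P_{-\alpha}P_{\alpha}$ is a scalar on $I[\lambda]$.
\item If $\beta\neq\pm\alpha$ and $\lambda+\beta$, $\lambda+\alpha+\beta$ are
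dominant, then $P_{\beta}P_{\alpha}$ is a non-zero scalar times
$P_{\alpha}P_{\beta}$ on $I[\lambda]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\in I[\lambda]$, define
$\Phi:\lie{s}\otimes\lie{s}\otimes\tau_{\lambda}\to I$ by
$\Phi(X\otimes Y\otimes v)=XY\phi(v)$. Then
$P_{\beta}P_{\alpha}\phi=\Phi\circ\iota_{\beta,\alpha}$, where
$\iota_{\beta,\alpha}$ is the composite embedding
\[
\tau_{\lambda+\alpha+\beta}\longrightarrow
\lie{s}\otimes\tau_{\lambda+\alpha}\longrightarrow
\lie{s}\otimes\lie{s}\otimes\tau_{\lambda}.
\]

(1) Regard $\iota_{-\alpha,\alpha}$ as a $K$-invariant element of
$\lie{s}\otimes\lie{s}\otimes\End\tau_{\lambda}$. Since
$U(\lie{k})\to\End\tau_{\lambda}$ is a surjective $K$-map, it lifts to an
invariant $\sum X_{m}\otimes Y_{m}\otimes u_{m}$ of
$\lie{s}\otimes\lie{s}\otimes U(\lie{k})$. Then
$P_{-\alpha}P_{\alpha}\phi=u\circ\phi$ with
$u=\sum X_{m}Y_{m}u_{m}\in U(\lie{g})^{K}$. By
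Lemma~\ref{lemma:centralizer}, $u$ acts on $I[\lambda]$ by a scalar.

(2) By Pieri's rule, $\iota_{\beta,\alpha}$ and $\iota_{\alpha,\beta}$ form a
basis of
\[
\Hom_{K}(\tau_{\lambda+\alpha+\beta},\,
\lie{s}\otimes\lie{s}\otimes\tau_{\lambda}).
\]
The flip $t$ of the two factors $\lie{s}$ acts on this plane as an
involution. As $[\lie{s},\lie{s}]\subset\lie{k}$, the image of
$\Phi\circ(1-t)$ lies in $\phi(\tau_{\lambda})$, which does not contain
$\tau_{\lambda+\alpha+\beta}$. Hence
$\Phi\circ\iota=\frac12\Phi\circ(1+t)\iota$ for every $\iota$ in the plane.
It is therefore enough to show that neither basis vector is an
eigenvector of $t$: then $1+t$ has rank one and kills neither of them.
By symmetry, we need only consider $\iota=\iota_{\beta,\alpha}$.

If $\alpha$ and $\beta$ have opposite signs, then $\iota$ takes values in
one of the two spaces
$\lie{s}^{\pm}\otimes\lie{s}^{\mp}\otimes\tau_{\lambda}$, and $t\iota$ in the
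other. The case of two negative steps reduces to that of two positive
steps by complex conjugation on $U(n)$. So let $\alpha=\epsilon_{k}$ and
$\beta=\epsilon_{l}$. The operator
$\Omega=\sum_{p,q\leq n}E_{pq}\otimes E_{qp}$ is the flip on
$\C^{n}\otimes\C^{n}$. By the formula for the Casimir eigenvalue, it acts
on $\tau_{\lambda+\epsilon_{k}}\subset\C^{n}\otimes\tau_{\lambda}$ by
$x_{k}:=\lambda_{k}-k+1$. With subscripts indicating the factors of
$\C^{n}\otimes\C^{n}\otimes\tau_{\lambda}$, we thus have
\[
\Omega_{23}\,\iota=x_{k}\iota,\qquad
(t+t\,\Omega_{23}\,t)\,\iota=(\Omega_{12}+\Omega_{13})\,\iota=x_{l}\iota.
\]
If $t\iota=\pm\iota$, it follows that $x_{l}=x_{k}\pm1$. But
$\lambda_{k}\neq\lambda_{l}$, since both $\lambda+\epsilon_{k}$ and
$\lambda+\epsilon_{l}$ are dominant. Hence
$|x_{k}-x_{l}|=|\lambda_{k}-\lambda_{l}|+|k-l|\geq2$, a contradiction.
\end{proof}

\subsection{Monotone paths}

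A \emph{path} is a finite sequence of dominant weights whose successive
differences are steps. A path $c$ from $\mu$ to $\lambda$ defines a product
of shift operators $P_{c}:I[\mu]\to I[\lambda]$. We call $c$
\emph{monotone} if it does not contain two opposite steps.

Any two dominant weights $\mu\neq\lambda$ are joined by a monotone path.
Indeed, raise the first entry of $\mu$ which is smaller than the
corresponding entry of $\lambda$; if there is none, lower the last entry
which is larger. The result is dominant and nearer to $\lambda$, and we
repeat.

\begin{lemma}\label{lemma:paths}
Let $c$ and $c'$ be paths from $\mu$ to $\lambda$. If $c$ is monotone, then
$P_{c'}\in\C P_{c}$.
\end{lemma}

\begin{proof}
We use induction on the length of $c'$. If $c'$ has no step, then neither
has $c$. Otherwise let $\alpha$ be the last step of $c'$. By induction,
\begin{equation}\label{eq:induction}
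P_{c'}\in\C\,P_{\alpha}P_{c_{1}}
\quad\text{for every monotone path $c_{1}$ from $\mu$ to $\lambda-\alpha$.}
\end{equation}

If $\alpha$ does not occur in $c$, take for $c_{1}$ the path $c$ followed by
$-\alpha$. Then $P_{\alpha}P_{c_{1}}=P_{\alpha}P_{-\alpha}P_{c}\in\C P_{c}$ by
Lemma~\ref{lemma:relations}(1).

If $\alpha$ occurs in $c$, let $\omega^{0},\dots,\omega^{m}=\lambda$ be the
weights of $c$ which come after its last occurrence. We claim that all
$\omega^{q}-\alpha$ are dominant. We know this for $q=0$ and $q=m$. For
$\alpha=\epsilon_{k}$ the condition is $\omega^{q}_{k}>\omega^{q}_{k+1}$, and
for $\alpha=-\epsilon_{k}$ it is $\omega^{q}_{k-1}>\omega^{q}_{k}$ (it is
empty if an index is out of range). As $q$ varies, $\omega^{q}_{k}$ is
constant and the other entry is monotone. So the condition holds for all
$q$, as claimed. We can now apply Lemma~\ref{lemma:relations}(2) $m$ times
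to move $\alpha$ to the end of $c$. This gives a monotone path $c_{1}$ from
$\mu$ to $\lambda-\alpha$ with $\C P_{c}=\C P_{\alpha}P_{c_{1}}$, and
\eqref{eq:induction} applies.
\end{proof}

\begin{proposition}\label{proposition:injective}
For every monotone path $c$ from $\mu$ to $\kappa$, the operator $P_{c}$
maps $I[\mu]$ injectively into the line $\Hom_{K}(\tau_{\kappa},L)$. In
particular, $I$ is $K$-multiplicity free.
\end{proposition}

\begin{proof}
Let $0\neq\phi\in I[\mu]$. The submodule generated by $\phi(\tau_{\mu})$ is
the sum of the images of the $P_{c'}\phi$, where $c'$ runs over all paths
starting at $\mu$. By Lemma~\ref{lemma:paths}, its
$\tau_{\kappa}$-isotypic component is the image of $P_{c}\phi$. By
Proposition~\ref{proposition:Hom}, this submodule contains $L$. So the
image of $P_{c}\phi$ is the copy of $\tau_{\kappa}$ in $L$.
\end{proof}

\subsection{The composition series}

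\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Propositions~\ref{proposition:factors} and
\ref{proposition:injective}, $I$ has finite length, and its composition
factors are the $L(a',b')$ with $|a'-a|\leq1$, $|b'-b|\leq1$ and $a'<b'$,
each occurring once. These are the vertices of the diagram.

There is an arrow $V_{1}\to V_{2}$ exactly when some shift operator from a
$K$-type of $V_{1}$ to a $K$-type of $V_{2}$ is non-zero. By
Theorem~\ref{theorem:K-spectra}, a step between $K$-types of different
factors carries one entry into an adjacent empty interval. So an arrow can
only join \emph{neighbors}, by which we mean factors whose labels
$(a',b')$ agree in one coordinate and differ by one in the other.

Let $V_{1}$ and $V_{2}$ be neighbors, $V_{2}$ being the one whose label is
nearer to $(a,b)$. By Theorem~\ref{theorem:K-spectra}, $V_{1}$ has a
$K$-type $\tau_{\mu}$ such that $\tau_{\mu+\alpha}$ is a $K$-type of
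$V_{2}$, where $\alpha$ is given by the following table. The last column
comes from \eqref{eq:K-types}.
\[
\begin{array}{c|c|c|c|c}
V_{1}&V_{2}&\alpha&\text{entry moved}&\text{same entry of }\tilde{\kappa}\\
\hline
L(a-1,b')&L(a,b')&\epsilon_{a}&\tilde{\mu}_{a}\in J_{a}&\text{above }J_{a}\\
L(a+1,b')&L(a,b')&-\epsilon_{a+1}&\tilde{\mu}_{a+1}\in J_{a}&\text{below }J_{a}\\
L(a',b-1)&L(a',b)&\epsilon_{b-1}&\tilde{\mu}_{b-1}\in J_{b}&\text{above }J_{b}\\
L(a',b+1)&L(a',b)&-\epsilon_{b}&\tilde{\mu}_{b}\in J_{b}&\text{below }J_{b}
\end{array}
\]
In each case $\alpha$ moves $\mu$ toward $\kappa$. Therefore $\alpha$,
followed by a monotone path from $\mu+\alpha$ to $\kappa$, is a monotone
path. By Proposition~\ref{proposition:injective}, $P_{\alpha}$ is non-zero
on $I[\mu]$. So there is an arrow $V_{1}\to V_{2}$, and the opposite arrow
is excluded by the remark after Definition~\ref{definition:diagram}.

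Thus the arrows are exactly those which lead from a factor to a neighbor
nearer to $L$. Since $L(a',b')=\opi_{a',n+2-b'}$, this is the asserted
diagram. It follows also that its rows are the layers of the socle
filtration of $I$.
\end{proof}

\section{Ending remark}\label{section:ending remark}

In Theorem~\ref{theorem:generic}, the irreducibility of the principal
series alone is not enough. Take $G=GL(2,\R)$, $\Lambda=0$, and the
non-trivial character $\sigma$ of $M^{\eta}=\{\pm1\}$. All the
$X(\delta,0)$ are irreducible. Up to equivalence only
$X(1\otimes\mathrm{sgn},0)$ has $m_{\delta}(\sigma)\neq0$, and for it
$m_{\delta}(\sigma)=1$. So the formula of the theorem would give the weight
$1$ of $SO(2)$ multiplicity one in $I_{\eta,0,\sigma}$. However, on each of
the two components of $G$, the eigenfunctions of this weight are given by
the classical Whittaker equation, which has a non-zero solution of
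moderate growth. The multiplicity is therefore at least two. This is why
regularity is part of our definition of a generic $\Lambda$.

\begin{thebibliography}{CHM}

\bibitem[B]{B}
F.~Bruhat, \emph{Sur les repr\'esentations induites des groupes de Lie},
Bull. Soc. Math. France \textbf{84} (1956), 97--205.

\bibitem[BM]{BM}
R.~W.~Bruggeman and R.~J.~Miatello, \emph{Representations of the unitary
group $SU(2,1)$ in Fourier term modules}, arXiv:1912.01334.

\bibitem[CHM]{CHM}
W.~Casselman, H.~Hecht and D.~Mili\v{c}i\'c, \emph{Bruhat filtrations and
Whittaker vectors for real groups}, Proc. Sympos. Pure Math. \textbf{68}
(2000), 151--190.

\bibitem[C]{C}
D.~H.~Collingwood, \emph{Representations of rank one Lie groups},
Pitman, 1985.

\bibitem[J]{J}
K.~D.~Johnson, \emph{The centralizer of a Lie algebra in an enveloping
algebra}, J. Reine Angew. Math. \textbf{395} (1989), 196--201.

\bibitem[Kh]{Kh}
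S.~M.~Khoroshkin, \emph{Category of Harish-Chandra modules of the group
$SU(n,1)$}, Funct. Anal. Appl. \textbf{14} (1980), 153--155.

\bibitem[Kn]{Kn}
F.~Knop, \emph{Der Zentralisator einer Liealgebra in einer einh\"ullenden
Algebra}, J. Reine Angew. Math. \textbf{406} (1990), 5--9.

\bibitem[Kr]{Kr}
H.~Kraljevi\'c, \emph{Representations of the universal covering group of
the group $SU(n,1)$}, Glasnik Mat. Ser. III \textbf{8} (1973), 23--72.

\bibitem[Mo]{Mo}
A.~I.~Molev, \emph{Gelfand--Tsetlin bases for classical Lie algebras},
Handbook of Algebra, vol.~4, Elsevier, 2006; arXiv:math/0211289.

\bibitem[OV]{OV}
A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory
of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

\bibitem[T1]{T1}
K.~Taniguchi, \emph{On the composition series of the standard Whittaker
$\brgK$-modules}, arXiv:1102.4966. (Our references are to this version.)

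\bibitem[T2]{T2}
K.~Taniguchi, \emph{Socle filtrations of the standard Whittaker
$\brgK$-modules of $Spin(r,1)$}, arXiv:1303.4171.

\bibitem[T3]{T3}
K.~Taniguchi, \emph{On the self-adjoint properties of the standard
Whittaker $\brgK$-modules}, arXiv:2607.08245.

\bibitem[V]{V}
D.~A.~Vogan, Jr., \emph{Representations of real reductive Lie groups},
Birkh\"auser, 1981.

\bibitem[W1]{W1}
N.~R.~Wallach, \emph{Asymptotic expansions of generalized matrix entries
of representations of real reductive groups}, Lecture Notes in Math.
\textbf{1024}, Springer, 1983, 287--369.

\bibitem[W2]{W2}
N.~R.~Wallach, \emph{Lie algebra cohomology and holomorphic continuation
of generalized Jacquet integrals}, Adv. Stud. Pure Math. \textbf{14}
(1988), 123--151.

\bibitem[W3]{W3}
N.~R.~Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988,
1992.

\end{thebibliography}

\end{document}
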